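# Least median compactifications and the classification of all median compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Megrelishvili constructed a minimal equivariant median compactification for median algebras with enough chain intervals, and proved it unique when intervals are compact. We replace his hypothesis by a strictly weaker one that is necessary and sufficient for a least compactification to exist. For algebras of finite rank, and more generally when no interval has infinitely many pairwise crossing walls, we classify all median compactifications. For every topology on such an algebra, this decides the existence, uniqueness and equivariance of proper compactifications. Two examples show that the classification fails without the rank hypothesis.

## 1. Introduction

Let $(X,m)$ be a median algebra with at least two points. Write $\phi_{u,v}(x)=m(u,x,v)$ and $[u,v]=\phi_{u,v}(X)$.

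A *halfspace* is a nonempty convex set $H$ whose complement $H^*$ is nonempty and convex. The pair $\{H,H^*\}$ is a *wall*. An *edge wall* is a wall separating two points $u,v$ with $[u,v]=\{u,v\}$. Two walls *cross* if each side of one meets each side of the other. The *rank* is the supremum of the sizes of finite pairwise crossing families of walls. The rank is *subinfinite* if there is no infinite pairwise crossing family.

A *compactification* of $X$ is a compact Hausdorff topological median algebra containing $X$ as a dense subalgebra. Write $K\le K'$ if the identity of $X$ extends to a continuous map $K'\to K$. Let $\mathcal K(X)$ be the resulting poset of isomorphism classes. For a topology $\sigma$ on $X$, let $\mathcal K(X,\sigma)$ consist of the compactifications inducing $\sigma$. These are the *proper median compactifications* of $(X,\sigma)$.

Let $\mathcal H$ be the set of halfspaces, and put $\mathcal H(u|v)=\{H:u\notin H,\ v\in H\}$. The *Roller compactification* $X^R$ is the closure of $X$ in $\{0,1\}^{\mathcal H}$. We regard its points as subsets of $\mathcal H$.

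The *branches* are the sets
$$\operatorname{Br}(u,v)=\{x:m(u,x,v)\ne u\},\qquad u\ne v.$$
They generate the *shadow topology* $\tau_s$. It is contained in every Hausdorff topology that makes $m$ continuous.

### Previously known results

Megrelishvili [M1] studies the topology $\tau_m$ generated by the branches for which $[u,v]$ is a chain. His condition $(T_2^m)$ says that any two distinct points are sent to $u$ and $v$ by some $\phi_{u,v}$ with $[u,v]$ a nontrivial chain. Equivalently, $\tau_m$ is Hausdorff. Under this condition he proves the following.

* $\mathcal K(X,\tau_m)$ has a least element, the *minimal median compactification* (MMC). Separately continuous actions by automorphisms extend continuously to it (Theorems 4.2 and 8.1).
* The MMC is the only element of $\mathcal K(X,\tau_m)$ if all intervals are compact, or if $X$ is an atomic Boolean algebra (Propositions 4.9 and 4.10). Other topologies are treated when intervals are compact (Proposition 6.3).
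* In finite rank, the extended actions are Rosenthal representable, hence tame. This uses [M2, Theorem 5.2].

Problem 1.1 of [M1] asks for explicit descriptions of the MMC, especially when intervals are not compact.

Teheux [T, Proposition 4.8] has since described the zero-dimensional compactifications by separating families of halfspaces. For chains, all order compactifications were classified by Fedorchuk, Kaufman, Blatter and Kent–Richmond; see [Bl, KR]. For distributive lattices, Gierz and Stralka studied completely distributive essential extensions, their minimality, and their relation to the "Zariski topology", the lattice analogue of $\tau_s$ [GS1, GS2]. Their work is the lattice-theoretic precedent for the equivalence in Theorem A.

### New results

**Theorem A.** *For any median algebra $X$, the following are equivalent.*

* *(a) $\mathcal K(X)$ has a least element $\widehat X$.*
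* *(b) $\tau_s$ is Hausdorff.*
* *(c) Any two distinct points lie in disjoint branches.*

*When these conditions hold:*

1. *$\widehat X$ induces $\tau_s$ and embeds as a topological median algebra in a power of $[0,1]$.*
2. *$\widehat X$ is the quotient of $X^R$ that identifies $\xi$ and $\eta$ exactly when $\xi\setminus\eta$ contains no set $\mathcal H(u|v)$ with $u\neq v$.*
3. *Every action of a topological group on $X$ by automorphisms, with $\tau_s$-continuous orbit maps, extends to a jointly continuous action on $\widehat X$.*
4. *If all intervals are $\tau_s$-compact, then $\mathcal K(X,\tau_s)=\{\widehat X\}$, and $\widehat X$ is the Roller–Fioravanti compactification.*

If $X$ satisfies $(T_2^m)$, then $\tau_m$ is Hausdorff and makes $m$ continuous [M1, Theorem 4.1]. Hence $\tau_m=\tau_s$ and $\widehat X$ is the MMC. So Theorem A contains Theorems 4.2 and 8.1 of [M1], and part 2 describes every MMC algebraically.

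The extension is strict. By Corollary 4 below, Theorem A covers every Hausdorff topological median algebra with compact, locally convex intervals. One example is the algebra of $1$-Lipschitz maps $[0,1]\to[0,1]$, on which $\tau_m$ is indiscrete [M1, Example 3.19].

The classification uses the following hypothesis.

> **(SI)** Every interval of $X$ has subinfinite rank.

It holds for all algebras of finite rank and for all algebras with finite intervals. Let $\mathcal W_0$ be the set of walls that are not edge walls. When $\widehat X$ exists and $S\subseteq\mathcal W_0$, let $K_S$ be the closure of $X$ in $\widehat X\times\{0,1\}^S$. Here the coordinate indexed by a wall records the side on which a point lies.

**Theorem B.** *Suppose $X$ satisfies (SI).*

1. *$X$ satisfies $(T_2^m)$, and every compactification of $X$ is locally convex.*
2. *The map $S\mapsto K_S$ is an order isomorphism from the power set of $\mathcal W_0$ onto $\mathcal K(X)$.*
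3. *If $X$ has finite rank $r$, then two points of $X^R$ have the same image in $K_S$ exactly when they differ on finitely many walls, all in $\mathcal W_0\setminus S$. They then differ on at most $2r$ walls.*

In particular, in finite rank the MMC is obtained from $X^R$ by identifying points that differ only on finitely many non-edge walls.

Call a wall a *gap* of $(X,\sigma)$ if each of its sides is a union of strictly smaller $\sigma$-open halfspaces. Let $\Gamma$ be the set of gaps. Let $S_0$ be the set of non-edge walls that have $\sigma$-clopen sides and are not gaps.

**Theorem C.** *Suppose $X$ satisfies (SI), and let $\sigma$ be any topology on $X$.*

1. *$\mathcal K(X,\sigma)\ne\emptyset$ if and only if $\sigma$ is $T_1$ and has a subbase of halfspaces.*
2. *In that case $\mathcal K(X,\sigma)=\{K_{S_0\cup T}:T\subseteq\Gamma\}$, and this poset is isomorphic to the power set of $\Gamma$. In particular, a least proper compactification exists, and it is the only one exactly when there are no gaps.*
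3. *Let a topological group act separately continuously on $(X,\sigma)$ by automorphisms, and let $K_S\in\mathcal K(X,\sigma)$. The action extends jointly continuously to $K_S$ if and only if $S$ is invariant and the sides of its walls have open stabilizers. This always holds for the least proper compactification $K_{S_0}$.*

For $\sigma=\tau_m$ we must have $S_0=\emptyset$. Thus, under (SI), **the MMC is the unique proper compactification if and only if every $\tau_m$-clopen wall is an edge wall.** Also, a connected algebra satisfying (SI) has at most one proper compactification. For example, the MMC of any connected subalgebra of $\mathbb R^n$ is its closure in $[-\infty,\infty]^n$, and this is its only proper compactification. Its intervals need not be compact.

**Corollary D.** *Let $K$ be a compact Hausdorff topological median algebra with a dense subalgebra of subinfinite rank. Every continuous action of a topological group on $K$ by automorphisms is Rosenthal representable, and hence tame.*

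This extends [M2, Theorem 5.2] from finite to subinfinite rank. We claim no classification without (SI). Section 7 shows that Theorems B and C then fail.

## 2. Preliminaries

We use the following standard facts [B, R, V].

* Disjoint nonempty convex sets are separated by a wall.
* Finitely many pairwise intersecting convex sets have a common point (Helly's property).
* A halfspace contains $m(x,y,z)$ exactly when it contains at least two of $x,y,z$.
* The map $\phi_{u,v}$ is a homomorphic retraction onto $[u,v]$.
* The interval $[u,v]$ is a distributive lattice, with $x\wedge y=m(u,x,y)$ and $x\vee y=m(v,x,y)$. Its prime filters are its halfspaces containing $v$.

Let $K$ be a compactification of $X$. By continuity and density, the closure in $K$ of a convex subset of $X$ is convex, and $[u,v]_K=\overline{[u,v]_X}$ for $u,v\in X$. Moreover,
$$(\phi_{u,v})_{u,v\in X}:K\longrightarrow\prod_{u,v\in X}[u,v]_K\quad\text{is an embedding.}\tag{1}$$
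Indeed, if $m(u,a,v)=m(u,b,v)$ for all $u,v\in X$, then the same holds for all $u,v\in K$. Taking $(u,v)=(a,b)$ gives $a=b$. This argument is from [M1, Proposition 4.9].

Give $\mathcal H$ the topology induced from $\{0,1\}^X$, as in the duality of Isbell and Werner; see [R, T]. Inclusion and disjointness are closed relations on $\mathcal H$, and complementation is a homeomorphism.

**Lemma 1.**

1. *The sets $\mathcal H(u|v)$, $u\ne v$, are nonempty and form a base of $\mathcal H$. Also, $\operatorname{Br}(u,v)=\bigcup\mathcal H(u|v)$.*
2. *Intersection with $[u,v]$ is an order isomorphism from $\mathcal H(u|v)$ onto the set of prime filters of $[u,v]$. Incomparable members give crossing walls, both in $X$ and in $[u,v]$.*
3. *The isolated points of $\mathcal H$ are the sides of edge walls.*

*Proof.* For $x\in X$ and $p=m(u,x,v)$, the majority rule gives
$$\{H\in\mathcal H(u|v):x\in H\}=\mathcal H(u|p),\qquad \{H\in\mathcal H(u|v):x\notin H\}=\mathcal H(p|v).\tag{2}$$
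Repeated use of (2) shows that these sets form a base. The first formula also gives the description of branches.

Every $H\in\mathcal H(u|v)$ equals $\phi_{u,v}^{-1}(H\cap[u,v])$, and preimages of prime filters belong to $\mathcal H(u|v)$. This gives the isomorphism in part 2. Incomparable members cross because both contain $v$ and both miss $u$.

Finally, by (2) and part 2, $\mathcal H(u|v)$ is a singleton exactly when $[u,v]$ has two elements. ∎

For nonempty $A,B\subseteq X$, put
$$\mathcal H(A|B)=\{H\in\mathcal H:H\cap A=\emptyset,\ B\subseteq H\}.$$
This set is closed, and it is order-convex with respect to inclusion. Call $A$ and $B$ *far* if it has nonempty interior. By (2), this means that there are $u\ne v$ in $X$ with
$$\phi_{u,v}(A)=\{u\},\qquad\phi_{u,v}(B)=\{v\}.\tag{3}$$
The relation is symmetric, and (3) has two immediate consequences.

* **(F1)** Far sets have disjoint closures in every compactification.
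* **(F2)** If $A$ and $\{x\}$ are far, then $X\setminus A$ is a $\tau_s$-neighbourhood of $x$.

The next lemma is the standard construction of a pair of gates.

**Lemma 2.** *Let $A,B$ be disjoint nonempty closed convex subsets of a compact Hausdorff topological median algebra $K$. There are $a\in A$ and $b\in B$ with $\phi_{a,b}(A)=\{a\}$ and $\phi_{a,b}(B)=\{b\}$. Consequently, every point-separating family of homomorphisms on $K$ has a member $f$ with $f(A)\cap f(B)=\emptyset$.*

*Proof.* Fix $z\in K$. The closed convex sets $A\cap[z,x]$, $x\in A$, meet pairwise, at the points $m(z,x,x')$. By Helly's property and compactness, they have a common point $\gamma_A(z)$. Define $\gamma_B$ in the same way.

Choose $b_0\in B$, and put $a=\gamma_A(b_0)$ and $b=\gamma_B(a)$. Then $\phi_{a,b}(B)=\{b\}$. Suppose $x\in A$ and $a\notin[b,x]$. Some halfspace contains $b$ and $x$ but not $a$. It contains $b_0$, because $b\in[a,b_0]$. This contradicts $a\in[b_0,x]$. Hence $\phi_{a,b}(A)=\{a\}$.

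For the last assertion, choose $f$ with $f(a)\ne f(b)$. Then $\phi_{f(a),f(b)}$ sends $f(A)$ and $f(B)$ to different points. ∎

## 3. Proof of Theorem A

For $U,V\subseteq\mathcal H$, write $U\succeq V$ if every member of $U$ contains every member of $V$. We show that (a), (b) and (c) are each equivalent to the following condition.

> **(N)** Every nonempty open subset of $\mathcal H$ contains nonempty open sets $U_0\succeq U_1$.

The sets $U_0,U_1$ may coincide. It suffices to check (N) for the sets $\mathcal H(u|v)$.

**(N) ⇒ (c) ⇒ (b).** Choose nonempty basic sets $\mathcal H(p_0|q_0)\succeq\mathcal H(p_1|q_1)$ inside $\mathcal H(u|v)$. By Lemma 1, $\operatorname{Br}(q_0,p_0)$ and $\operatorname{Br}(p_1,q_1)$ are disjoint and contain $u$ and $v$, respectively. The second implication is trivial.

**(b) ⇒ (N).** Given $u\ne v$, choose branches $B_1,\dots,B_k$ containing $u$ and $B_{k+1},\dots,B_n$ containing $v$, with $\bigcap_iB_i=\emptyset$. By Lemma 1, there are nonempty open sets $O_i\subseteq\mathcal H$ whose members lie in $B_i$ and contain $u$ (for $i\le k$) or $v$ (for $i>k$).

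By Helly's property, every tuple $(H_i)\in\prod_iO_i$ satisfies $H_i\cap H_j=\emptyset$ for some $i\le k<j$. These finitely many closed conditions cover the product, so one of them holds on a nonempty open box. Thus there are nonempty open sets $O\subseteq O_i$ and $O'\subseteq O_j$ such that each member of $O$ is disjoint from each member of $O'$. Then $\{H^*:H\in O\}\succeq O'$, and both sets lie in $\mathcal H(u|v)$.

**(a) ⇒ (N).** Let $K$ be the least compactification. We first show that nonempty convex sets $A,B\subseteq X$ with disjoint closures in $K$ are far.

Suppose they are not. Then $D=\mathcal H\setminus(\mathcal H(A|B)\cup\mathcal H(B|A))$ is dense, so it separates the points of $X$. The closure $X_D$ of $X$ in $\{0,1\}^D$ is therefore a compactification. Since $K\le X_D$, the closures of $A$ and $B$ in $X_D$ are disjoint. By Lemma 2, a single member of $D$ separates $A$ from $B$. This contradicts the definition of $D$.

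Now let $u\neq v$, and let $\pi:X^R\to K$ be the canonical map. Apply Lemma 2 to the fibres over $u$ and $v$. It gives a halfspace $H$ belonging to every point of $\pi^{-1}(v)$ and to no point of $\pi^{-1}(u)$. The closure of a subset of $X$ in $K$ is the image of its closure in $X^R$. Hence $u\notin\overline H$ and $v\notin\overline{H^*}$ in $K$. By the first step, the sets
$$U_0=\operatorname{int}\mathcal H(\{u\}|H),\qquad U_1=\operatorname{int}\mathcal H(H^*|\{v\})$$
are nonempty. They lie in $\mathcal H(u|v)$ and satisfy $U_0\succeq U_1$.

For the remaining implication, call a homomorphism $h:X\to[0,1]$ *admissible* if $\{h\le s\}$ and $\{h\ge t\}$ are far whenever $s<t$ and both sets are nonempty.

**Lemma 3.** *Every admissible map is $\tau_s$-continuous and extends continuously to every compactification. If (N) holds and $u\ne v$, there is an admissible $h$ with $h(u)=0$ and $h(v)=1$.*

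*Proof.* Continuity follows from (F2).

For a point $z$ of a compactification, consider the lower and upper limits of $h(x)$ as $x\in X$ tends to $z$, allowing $x=z$. They agree by (F1). As functions of $z$, they are lower and upper semicontinuous, respectively. Their common value is therefore a continuous extension.

Assume (N). Applying it twice, we see that every nonempty open $U\subseteq\mathcal H$ contains nonempty open sets $U^-\succeq U^0\succeq U^+$. We now follow Urysohn's construction. Assign $\mathcal H(u|v)$ to the interval $(0,1)$. If $U$ is assigned to a dyadic interval with midpoint $d$, put $V_d=U^0$, and assign $U^-$ and $U^+$ to the left and right halves. Then $V_d\succeq V_{d'}$ whenever $d<d'$.

Choose $H_d\in V_d$ and define
$$h(x)=\sup\{d:x\in H_d\},\qquad\sup\emptyset=0.$$
Then $h(u)=0$ and $h(v)=1$. For $t\ge0$, the set $\{h>t\}$ is a union of a chain of halfspaces, so it and its complement are convex. Hence $h$ is a homomorphism.

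Let $s<d<t$. Every member of $V_d$ is contained in each $H_{d'}$ with $d'<d$, and contains each $H_{d'}$ with $d'>d$. It therefore misses $\{h\le s\}$ and contains $\{h\ge t\}$. Thus $h$ is admissible. ∎

**(N) ⇒ (a), and part 1.** Let $\mathcal A$ be the set of admissible maps, and let $\widehat X$ be the closure of the image of $X$ in $[0,1]^{\mathcal A}$. By Lemma 3, this is a compactification lying below every other one, and the topology it induces is contained in $\tau_s$. The reverse inclusion holds for every compactification.

**Part 2.** If $\mathcal H(u|v)\subseteq\xi\setminus\eta$ with $u\ne v$, a coordinatewise computation gives $m(u,\xi,v)=v$ and $m(u,\eta,v)=u$. So $\xi$ and $\eta$ have different images in $\widehat X$.

Conversely, suppose their images differ. Since $\mathcal A$ is closed under $h\mapsto1-h$, there are $h\in\mathcal A$ and $s<t$ such that, in $X^R$, the point $\eta$ lies in the closure of $A=\{h\le s\}$ and $\xi$ lies in the closure of $B=\{h\ge t\}$. Then $\xi\setminus\eta$ contains $\mathcal H(A|B)$, which has nonempty interior.

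**Part 3.** Let $G$ be the acting group. It permutes $\mathcal A$, so each $g\in G$ extends to an automorphism of $\widehat X$.

Let $A,B$ be far, with $u,v$ as in (3). Choose $f\in\mathcal A$ with $f(u)=0$ and $f(v)=1$. Then $f=1$ on $B$. The set $V=\{g:f(gu)<f(gv)\}$ is a neighbourhood of the identity $e$. For $g\in V$ and $x\in A$, we have $m(gu,gx,gv)=gu$, so $f(gx)\le f(gu)<1$. Hence $VA\cap B=\emptyset$.

Given $h\in\mathcal A$ and $n\ge1$, apply this to the pairs $\{h\le k/n\}$, $\{h\ge(k+1)/n\}$ for $0\le k<n$, omitting pairs with an empty member. We obtain a symmetric neighbourhood of $e$ on which $h(gx)\le h(x)+2/n$ for all $x$. Therefore
$$\sup_{x\in X}|h(gx)-h(x)|\longrightarrow0\qquad\text{as }g\to e.\tag{4}$$
By density, (4) also holds on $\widehat X$. If $g_i\to g$ in $G$ and $z_i\to z$ in $\widehat X$, then $h(g_iz_i)-h(gz_i)\to0$ and $h(gz_i)\to h(gz)$ for every coordinate $h$. So the action is jointly continuous.

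**Part 4.** If $K\in\mathcal K(X,\tau_s)$, compactness gives $[u,v]_K=[u,v]_X$ for $u,v\in X$. By (1), $K$ is the closure of $X$ in $\prod_{u,v}[u,v]_X$. This is the definition of the Roller–Fioravanti compactification. ∎

**Corollary 4.** *A Hausdorff topological median algebra with compact, locally convex intervals satisfies the conditions of Theorem A. In a compact locally convex one, any two disjoint nonempty closed convex sets are sent to $0$ and $1$ by a continuous homomorphism into $[0,1]$.*

The second assertion is known; see [V, Chapter III, §4].

*Proof.* Let $u\ne v$. Cover $[u,v]$ by finitely many nonempty closed convex subsets $C_i$, each missing a point $w_i\in\{u,v\}$. Lemma 2 gives $p_i\in C_i$ with $\phi_{p_i,w_i}(C_i)=\{p_i\}$. Since $\phi_{p_i,w_i}\circ\phi_{u,v}=\phi_{p_i,w_i}$, the branch $\operatorname{Br}(p_i,w_i)$ contains $w_i$ and misses $\phi_{u,v}^{-1}(C_i)$. These branches have empty intersection, so they yield disjoint $\tau_s$-neighbourhoods of $u$ and $v$.

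For the second assertion, take $a,b$ from Lemma 2 and an admissible $h$ with $h(a)=0$ and $h(b)=1$. It is continuous and satisfies $h=h\circ\phi_{a,b}$. ∎

## 4. Consequences of (SI)

Throughout Sections 4–6, $X$ satisfies (SI). By Lemma 1, no set $\mathcal H(u|v)$ contains an infinite antichain.

For complete median metric spaces of finite rank, Fioravanti [F, §2] proved analogues of Lemma 6 and of the bound in Lemma 5(4).

**Lemma 5.** *Let $P=\mathcal H(u|v)$, and let $Z\subseteq P$ be order-convex.*

1. *Every nonempty open subset of $P$ contains a nonempty open chain.*
2. *Every $H\in P$ has a neighbourhood in $P$ consisting of halfspaces comparable with $H$.*
3. *If $Z$ contains a nonempty subspace without isolated points, then $Z$ has nonempty interior.*
4. *If $X$ has finite rank $r$ and $|Z|>2r$, then $Z$ has nonempty interior.*

*Proof.* We start with a claim. *If $Q\subseteq P$, every open $U\subseteq P$ meeting $Q$ contains an open $U'$ meeting $Q$ such that each member of $U'$ is comparable with each member of $U'\cap Q$.*

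If $U$ itself does not qualify, choose $E_1\in U$ incomparable with some member of $U\cap Q$. Replace $U$ by the set of its members incomparable with $E_1$. This set is open and still meets $Q$. Repeat the step. The process must stop, since otherwise $E_1,E_2,\dots$ is an infinite antichain. This proves the claim.

Taking $Q=P$ gives part 1, and taking $Q=\{H\}$ gives part 2.

For part 3, take a nonempty $Q\subseteq Z$ without isolated points. Then $U'\cap Q$ is an infinite chain. Choose $H_1\subsetneq H_2\subsetneq H_3$ in it. The set
$$O=\{E\in P:E\not\subseteq H_1,\ E\not\supseteq H_3\}\tag{5}$$
is an open neighbourhood of $H_2$. Every member of $O\cap U'$ lies between $H_1$ and $H_3$, so $O\cap U'\subseteq Z$.

For part 4, antichains in $P$ have at most $r$ elements. By Dilworth's theorem [D], which also holds for infinite posets, $P$ is a union of $r$ chains $C_1,\dots,C_r$. The closure of a chain is a chain, so we may take them closed in $P$.

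Suppose $Z$ has empty interior. Then each member of $Z$ lies in the closure of some $C_i\setminus Z$. Since $|Z|>2r$, three members lie in the closure of the same $C_i\setminus Z$. They belong to $C_i$, so we can label them $H_1\subsetneq H_2\subsetneq H_3$. But the neighbourhood (5) of $H_2$ meets $C_i$ only inside $Z$, a contradiction. ∎

**Lemma 6.** *Every halfspace is $\tau_s$-open or $\tau_s$-closed.*

*Proof.* Suppose $H$ is not a neighbourhood of $x\in H$, and $H^*$ is not a neighbourhood of $y\in H^*$. By (F2), the closed sets $\mathcal H(H^*|\{x\})$ and $\mathcal H(\{y\}|H)$ are nowhere dense. Their union consists of all members of $\mathcal H(y|x)$ comparable with $H$. This contradicts Lemma 5(2). ∎

Compact median algebras of finite rank are known to be locally convex [B, 12.2.4–12.2.5]. The next proof needs no bound on the rank.

**Proposition 7.** *Every compactification $K$ of $X$ is locally convex.*

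*Proof.* By (1), it suffices to treat $M=[u,v]_K$ with $u,v\in X$. This is a compact topological distributive lattice with dense sublattice $L=[u,v]_X$. By compactness, it is enough to find, for $a\ne b$ in $M$, a closed convex neighbourhood of $a$ that misses $b$. Interchanging $u$ and $v$ reverses the order, so we may assume $b\not\le a$.

The order is closed. Choose open sets $U_0\ni a$ and $V_0\ni b$ in $M$ such that no element of $V_0$ is below an element of $U_0$. Then choose open sets $U_n\ni a$ and $V_n\ni b$ with
$$U_{n+1}\vee U_{n+1}\subseteq U_n,\qquad V_{n+1}\wedge V_{n+1}\subseteq V_n.$$
Both sequences decrease, by idempotence. A join of $k$ elements of $U_k$ lies in $U_0$. Also, $y_1\wedge\dots\wedge y_N\in V_0$ whenever $y_n\in V_n$ for each $n$.

Let $I_n$ be the ideal of $L$ generated by $U_n\cap L$. Its closure is convex and contains $U_n$. So it suffices to show that $b\notin\overline{I_n}$ for some $n$.

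Suppose not, and choose $y_n\in V_n\cap I_n$ for every $n\ge1$. The filter $F$ of $L$ generated by the $y_n$ misses $U_0$, and in particular is proper. It is therefore the intersection of the prime filters that are minimal among those containing it. These form an antichain, so there are finitely many of them, say $P_1,\dots,P_k$.

The element $y_k$ belongs to every $P_j$ and lies below a finite join of elements of $U_k\cap L$. By primality, $P_j$ contains some $z_j\in U_k$. Then $z_1\vee\dots\vee z_k\in F\cap U_0$, a contradiction. ∎

## 5. Proofs of Theorem B and Corollary D

**Part 1.** Given $x\ne y$, Lemma 5(1) provides a nonempty chain $\mathcal H(u|v)\subseteq\mathcal H(x|y)$. The prime filters of $[u,v]$ form a chain, so $[u,v]$ is a chain. By (2), $\phi_{u,v}(x)=u$ and $\phi_{u,v}(y)=v$. This is $(T_2^m)$. Local convexity is Proposition 7.

**Part 2.** Say that a compactification $K$ *splits* a wall if its sides have disjoint closures in $K$. The sides of an edge wall are far, so every compactification splits every edge wall. Let $S(K)\subseteq\mathcal W_0$ be the set of non-edge walls split by $K$. Both $S\mapsto K_S$ and $K\mapsto S(K)$ preserve order. We show that they are inverse maps.

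Clearly $S\subseteq S(K_S)$. Conversely, suppose $K_S$ splits $W=\{H,H^*\}$. By Lemma 2, a single coordinate of
$$K_S\subseteq[0,1]^{\mathcal A}\times\{0,1\}^S$$
takes disjoint sets of values on $\overline H$ and $\overline{H^*}$. If this coordinate is indexed by $S$, then $W\in S$.

Otherwise it is a map $h\in\mathcal A$. Take $a\in\overline{H^*}$ and $b\in\overline H$ from Lemma 2. Replacing $h$ by $1-h$ if necessary, assume $h(a)<h(b)$. Then $h\le h(a)$ on $H^*$ and $h\ge h(b)$ on $H$. So $H^*$ and $H$ are far. This says that $\mathcal H(H^*|H)=\{H\}$ is open, and hence $W$ is an edge wall. Thus $S(K_S)=S$.

Now let $K$ be any compactification, and put $S=S(K)$. All coordinates of $K_S$ extend continuously to $K$, giving a continuous surjection $\pi:K\to K_S$. We must show that $\pi$ is injective.

Let $a\ne b$ in $K$. By Proposition 7 and Corollary 4, there is a continuous homomorphism $h:K\to[0,1]$ with $h(a)=0$ and $h(b)=1$.

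*Case 1: $h$ omits a value $t\in(0,1)$.* Then $K$ splits the wall with sides $X\cap\{h<t\}$ and $X\cap\{h>t\}$. This wall is an edge wall or belongs to $S$, so $K_S$ also splits it. The points $\pi(a)$ and $\pi(b)$ lie in the closures of opposite sides, so they differ.

*Case 2: $h$ is onto.* Then $h(X)$ is dense in $[0,1]$. Put
$$A=X\cap\{h\le\tfrac13\},\qquad B=X\cap\{h\ge\tfrac23\},\qquad H_t=X\cap\{h>t\}\quad(\tfrac13<t<\tfrac23).$$
The $H_t$ are distinct members of $\mathcal H(A|B)$, and $H_{t'}\to H_t$ as $t'\downarrow t$. They therefore form a subspace without isolated points. The order-convex set $\mathcal H(A|B)$ lies in $\mathcal H(u|v)$ for any $u\in A$ and $v\in B$. By Lemma 5(3), $A$ and $B$ are far. Since $\pi(a)\in\overline A$ and $\pi(b)\in\overline B$, (F1) gives $\pi(a)\ne\pi(b)$.

**Part 3.** Each point of $X^R$ is upward closed in $\mathcal H$ and contains exactly one side of every wall. Thus $Z=\xi\setminus\eta$ is order-convex, and it consists of one side of each wall on which $\xi$ and $\eta$ differ. By Theorem A(2), the two points have the same image in $K_S$ exactly when $Z$ has empty interior and contains no side of a wall in $S$.

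Since $X$ is dense in $X^R$, each finite subset of $Z$ lies in some $\mathcal H(u|v)$. If $Z$ has empty interior, Lemma 5(4), applied to $Z\cap\mathcal H(u|v)$, therefore gives $|Z|\le2r$. Finally, by Lemma 1(3), a finite subset of $\mathcal H$ has empty interior exactly when it contains no side of an edge wall. ∎

The bound $2r$ is attained for $X=\mathbb R^r$ and $S=\emptyset$, by the limits in $X^R$ of $\pm(\varepsilon,\dots,\varepsilon)$ as $\varepsilon\downarrow0$.

**Proof of Corollary D.** We follow [M2], with Proposition 7 as the new input. A sequence $(h_n)$ of real functions is *independent* if there are $s<t$ such that, for all disjoint finite sets $I,J$ of indices, some point satisfies $h_i\le s$ for $i\in I$ and $h_j\ge t$ for $j\in J$. A compact $G$-space is Rosenthal representable, and hence tame, if it has a bounded, invariant, point-separating family of continuous functions containing no independent sequence ([GM]; see [M2, Facts 2.6 and 2.7]).

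Let $X$ be the dense subalgebra. It satisfies (SI), since crossing walls of $[u,v]$ pull back under $\phi_{u,v}$ to crossing walls of $X$. The family of all continuous homomorphisms $K\to[0,1]$ is bounded and invariant. It separates points by Proposition 7 and Corollary 4.

Suppose it contains an independent sequence $(h_n)$, and choose $c\in(s,t)$. By density, the halfspaces $X\cap\{h_n>c\}$ define infinitely many pairwise crossing walls. This contradicts subinfinite rank. ∎

## 6. Proof of Theorem C

Let $\tau_S$ be the topology induced on $X$ by $K_S$. It is generated by $\tau_s$ and the sides of the walls in $S$. Let $S_1$ be the set of non-edge walls with $\sigma$-clopen sides.

The sides of a gap are clopen. An edge wall is not a gap: if $\mathcal H(u|v)=\{H\}$, then no halfspace strictly smaller than $H$ contains $v$. Hence $S_1=S_0\sqcup\Gamma$.

**Part 1.** Every $K_S$ is a subalgebra of a power of $[0,1]$, so $\tau_S$ is Hausdorff and has a subbase of halfspaces. By Theorem B, this proves necessity.

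Conversely, suppose $\sigma$ is $T_1$ and has such a subbase. If $x\in\operatorname{Br}(u,v)$, some $\sigma$-open halfspace contains $m(u,x,v)$ but not $u$. It contains $x$ and $v$, and so it lies in $\operatorname{Br}(u,v)$. Thus $\tau_s\subseteq\sigma$.

By Lemma 6, every $\sigma$-open halfspace is now $\tau_s$-open or $\sigma$-clopen. Sides of edge walls are branches. It follows that $\sigma=\tau_{S_1}$.

**Part 2.** By Theorem B, it suffices to prove
$$\tau_S=\sigma\iff S_0\subseteq S\subseteq S_1.$$

Suppose $\tau_S=\sigma$. Then $S\subseteq S_1$. Let $H$ be either side of a wall $W\in S_1\setminus S$, and let $x\in H$. In $K_S$ we have $x\notin\overline{H^*}$. Corollary 4 gives a continuous homomorphism $h:K_S\to[0,1]$ with $h(x)=1$ and $h=0$ on $H^*$.

The set $E=X\cap\{h>1/2\}$ is a $\sigma$-open halfspace with $x\in E\subseteq H$. If $E=H$, then $K_S$ splits $W$, contradicting $S(K_S)=S$. So $E\subsetneq H$, and $W$ is a gap. This proves $S_0\subseteq S$.

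Conversely, suppose $S_0\subseteq S\subseteq S_1$. Then $\tau_S\subseteq\sigma$. If the inclusion is strict, some $\sigma$-open halfspace $H$ fails to be a $\tau_S$-neighbourhood of a point $x\in H$. Fix $y\notin H$, and put
$$Z=\mathcal H(H^*|\{x\})\subseteq\mathcal H(y|x).$$
By (F2), $Z$ has empty interior. Let $Q$ be the set of $\sigma$-open members of $Z$. It contains $H$. We show that $Q$ has no isolated points, contradicting Lemma 5(3).

Let $E\in Q$. Since $x\in E\subseteq H$, the set $E$ is not $\tau_S$-open. By Lemma 6 it is $\sigma$-clopen. Its wall is neither an edge wall nor a member of $S$, so it is a gap.

Take any basic neighbourhood $\mathcal H(p|q)\subseteq\mathcal H(y|x)$ of $E$. There is a $\sigma$-open halfspace $E'$ with $q\in E'\subsetneq E$. Then $E'\in\mathcal H(p|q)$. In particular $x\in E'$, so $E'\in Q$. Hence $E$ is not isolated in $Q$.

**Part 3.** Suppose the action of $G$ extends continuously to $K_S$. Then $G$ preserves $S(K_S)=S$. The closures of the sides of walls in $S$ are clopen, and clopen subsets of a compact $G$-space have open stabilizers. This proves necessity.

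Conversely, suppose the two conditions hold. The admissible maps, together with the characteristic functions of the sides of walls in $S$, form an invariant family of coordinates for $K_S$. Since $\tau_s\subseteq\sigma$, the admissible maps satisfy (4). The characteristic functions satisfy (4) because their stabilizers are open. The argument following (4) gives a jointly continuous action on $K_S$.

It remains to check the two conditions for $S_0$. This set is invariant by its definition. Each wall in $S_0$ has a side $H$ with a point $x\in H$ that lies in no strictly smaller $\sigma$-open halfspace.

The map $G\to\mathcal H$, $g\mapsto gH$, is continuous, because $H$ is clopen and $z\in gH$ is equivalent to $g^{-1}z\in H$. By Lemma 5(2), there is a symmetric neighbourhood $V$ of $e$ such that, for $g\in V$, the halfspace $gH$ contains $x$ and is comparable with $H$. Since $gH$ is open, the choice of $x$ forces $H\subseteq gH$. The same holds for $g^{-1}$, so $gH=H$. Thus the common stabilizer of $H$ and $H^*$ is open. ∎

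## 7. The rank hypothesis cannot be dropped

**Example 8.** *There is an algebra satisfying $(T_2^m)$ such that $(X,\tau_m)$ is connected and has two different proper compactifications.*

Let $X$ consist of the pairs $(x,y)\in[0,1]^{\mathbb N}\times[0,1]^{\mathbb N}$ for which there is a number $t$ with
$$x_n\le t\le y_n\ \text{ for all }n,\qquad x_n=t=y_n\ \text{ for all large }n.$$
This is a subalgebra. It is convex in the linear sense, so it is connected in the product topology. The function $t=\sup_nx_n=\inf_ny_n$ is a homomorphism. It is both lower and upper semicontinuous, hence continuous.

Varying only $x_n$ in the point $(\mathbf1,\mathbf1)$ gives a chain interval, and the retraction onto it is the coordinate $x_n$. Varying only $y_n$ in $(\mathbf0,\mathbf0)$ does the same for $y_n$. Hence $\tau_m$ contains the product topology. The reverse inclusion holds because $\tau_m\subseteq\tau_s$. So the two topologies agree, and $X$ satisfies $(T_2^m)$.

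Let $K_1$ be the closure of $X$ in the product, and let $K_2$ be the closure of the graph of $t$. Both belong to $\mathcal K(X,\tau_m)$. Fix $c\in[0,1]$, and consider the point with $(x_n,y_n)=(0,1)$ for $n\le N$ and all other coordinates equal to $c$. It has $t=c$, and it tends to $(\mathbf0,\mathbf1)$ as $N\to\infty$. Thus $t$ does not extend to $K_1$, and $K_1\ne K_2$.

There are no gaps, and neither compactification splits a wall. So Theorems B(2) and C(2) both fail for $X$.

**Example 9.** *There is a countable metrizable topological median algebra that has proper compactifications but no least one.*

Let $E\subseteq\mathbb N$ be the set of even numbers. Let $Z$ be the set of subsets of $\mathbb N$ having finite symmetric difference with $E$, ordered by inclusion. Put
$$\rho(z)=|z\setminus E|-|E\setminus z|,\qquad Z_i=\{z\in Z:\rho(z)\equiv i\pmod 2\}\quad(i=0,1).$$
Let $X\subseteq\{0,1\}^Z$ be the algebra of order-preserving functions that depend only on $z\cap\{1,\dots,n\}$ for some $n$. Give it the product topology $\sigma$.

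Let $f\in X$ and $z\in Z\setminus Z_i$. By deleting or adding one large integer, we find $z^-\subset z\subset z^+$ with $z^\pm\in Z_i$ and $f(z^\pm)=f(z)$. Every member of $X$ that agrees with $f$ at $z^-$ and $z^+$ also agrees with it at $z$. Thus restriction to $Z_i$ is a topological embedding, and the closure $K_i$ of $X$ in $\{0,1\}^{Z_i}$ belongs to $\mathcal K(X,\sigma)$.

On a finite subset of $Z$, inclusion is determined by finitely many coordinates. Hence the closure $K$ of $X$ in $\{0,1\}^Z$ contains every order-preserving function. In particular, it contains the characteristic functions $\xi_k$ of the sets $\{\rho\ge k\}$, $k\in\mathbb Z$. For each $k$, the points $\xi_k$ and $\xi_{k+1}$ have the same image in one of $K_0$ and $K_1$.

Suppose a compactification $K'$ lies below both $K_0$ and $K_1$. The canonical map $K\to K'$ factors through each of them, so it identifies all the $\xi_k$. It therefore identifies their limits as $k\to\pm\infty$. These limits are the constant functions $0$ and $1$, which are distinct points of $X$. This contradiction shows that $K_0$ and $K_1$ have no common lower bound.
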